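# One bit per dimension: a halving proof of the direct-detection capacity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mecozzi and Shtaif showed that detecting only the intensity of a band-limited field loses at most one bit per complex degree of freedom relative to coherent detection. The known proofs classify all fields with a given intensity and then count them. We replace the classification by a one-paragraph induction: evaluate at a single root, and use the fact that a product vanishes only if one of its factors does. A second form of the same argument uses no roots at all. It removes the periodicity assumption and gives the same bound in every finite-dimensional space of band-limited signals.

## 1. The theorem

We use the model of Mecozzi and Shtaif [1]. After optical filtering to bandwidth $B$, the received field $E$ has period $M/B$ and lies in the $M$-dimensional space

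$$
V_M=\Big\{\sum_{k=0}^{M-1}F_ke^{-ik\Omega t}:F_k\in\mathbb C\Big\},\qquad \Omega=2\pi B/M .
$$

The channel input $X$ takes values in a standard Borel space. The joint law of $(X,E)$ is arbitrary, so nothing is assumed about the modulation format, the noise, or the linearity of the channel. As in [1], we compare two receivers.

- The *coherent* receiver observes $Y'$, the field $E$ up to a constant phase factor.
- The *direct-detection* receiver observes the intensity waveform $Y=|E|^2$.

Mutual information is measured in bits per block. For a given channel and any given class of admissible input laws, the capacities per complex degree of freedom are

$$
C_c=\frac1M\sup I(X;Y'),\qquad C_d=\frac1M\sup I(X;Y).
$$

**Theorem 1** (Mecozzi–Shtaif [1]). *For every $M\ge1$ and every joint law of $(X,E)$,*

$$
I(X;Y)\le I(X;Y')\le I(X;Y)+M-1. \tag{1}
$$

*Consequently $C_c-1\le C_d\le C_c$, for every $M$ and in the limit $M\to\infty$.*

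There are $B$ complex degrees of freedom per second, so the loss in spectral efficiency is at most 1 bit/s/Hz.

## 2. Previous proofs and what is new

The substance of Theorem 1 is that at most $2^{M-1}$ fields, up to phase, share an intensity. The proofs known to me all obtain the count by describing every such field through "zero flipping".

- **Mecozzi and Shtaif [1]** factor the field's polynomial and reflect its zeros with all-pass factors. Their appendix gives two arguments that nothing else has the same intensity, one of them through minimum-phase functions and the Hilbert transform.

- **Tasbihi and Kschischang [2]**, in extending the result to time-limited signals, give a detailed count that includes the degenerate cases. They use Fatou's theorem on Blaschke products, root multiplicities and the AM–GM inequality. Their bound is $2^{n+1}$ for polynomials of degree at most $n$.

- **The simplest previous route** known to me is the classical root-pairing argument. It goes back to Fejér [3] and, in optics, Walther [4]; see Beinert and Plonka [5] and the concise account in [6, §3.1]. Applied to all of $V_M$, it has five steps:
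  1. Normalize the support so that both end coefficients are nonzero.
  2. Factor the autocorrelation polynomial and group its roots into pairs $(\gamma,1/\bar\gamma)$, with roots on the unit circle treated separately.
  3. Show that a solution is determined up to phase by how it divides the multiplicity $m_\ell$ of each pair.
  4. Count the $\prod_\ell(m_\ell+1)$ choices.
  5. Restore the shifts removed in step 1, which give distinguishable fields here, and bound the total by $2^{M-1}$.

This paper makes two contributions.

**A simpler proof of Theorem 1 (Section 3).** The proof bounds the number of solutions without describing them, so none of the five steps is needed. No root is reflected or paired, and no multiplicity is counted. Repeated roots, roots on the circle and vanishing end coefficients require no separate cases. The only symmetry used is conjugation of the whole field, one of the "trivial ambiguities" of phase retrieval.

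**A stronger theorem from the same idea (Section 4).** Inequality (1) holds with $V_M$ replaced by any $M$-dimensional space of band-limited signals. To my knowledge this statement is new. Section 3 does not depend on it.

The autocorrelation identities used below are classical [3, 4, 6], and the chain-rule step is that of [1]. The induction is in the spirit of Euler's descent for sums of two squares.

## 3. The proof

**Lemma 2.** *Let $S$ be a set of nonzero complex polynomials of degree at most $n$, no two proportional, all with the same modulus on the unit circle. Then $|S|\le2^n$.*

*Proof.* We use induction on $n$. If $S$ contains only constants, as it does when $n=0$, then $|S|\le1$. Otherwise some $Q\in S$ has a root $a$.

For $P=\sum_{k=0}^nc_kw^k$ put $P^*=\sum_{k=0}^n\bar c_kw^{n-k}$. On the circle $P^*=w^n\overline P$, so $PP^*=w^n|P|^2$ there. Hence $PP^*=QQ^*$ as polynomials for every $P\in S$, and therefore

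$$
P(a)\,P^*(a)=0 .
$$

So every $P\in S$ contributes a member to at least one of the sets

$$
S_1=\Big\{\frac{P}{w-a}:P\in S,\ P(a)=0\Big\},\qquad
S_2=\Big\{\frac{P^*}{w-a}:P\in S,\ P^*(a)=0\Big\}.
$$

Both sets consist of nonzero polynomials of degree at most $n-1$ with the same modulus on the circle as the polynomial $Q/(w-a)$. Within each set, distinct $P$ give non-proportional members, because $P\mapsto P^*$ is a conjugate-linear bijection. By induction, $|S|\le|S_1|+|S_2|\le2^{n-1}+2^{n-1}$. ∎

*Proof of Theorem 1.* Write $E(t)=P(e^{-i\Omega t})$ with $\deg P\le M-1$. Proportional nonzero fields of equal intensity differ by a constant phase, and only $E=0$ has zero intensity. By Lemma 2, each value of $Y$ is therefore compatible with at most $2^{M-1}$ values of $Y'$. Since $Y$ is a function of $Y'$, the chain rule gives

$$
I(X;Y')=I(X;Y)+I(X;Y'\mid Y),\qquad 0\le I(X;Y'\mid Y)\le H(Y'\mid Y)\le M-1 .
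$$

This is (1). Dividing by $M$ and taking suprema over the admissible inputs gives $C_d\le C_c\le C_d+1-1/M$. These inequalities pass to the limit $M\to\infty$, or to the upper and lower limits if the limit does not exist. ∎

*Note on continuous alphabets.* No differential entropies are involved. If $F$ is the coefficient vector of $E$, then $Y'$ can be identified with the matrix $FF^\dagger$, and $Y$ is a linear function of that matrix. Both are finite-dimensional random vectors, so conditional laws exist and the chain rule holds with values in $[0,\infty]$ (see [7]). The quantity $H(Y'\mid Y)$ is the average Shannon entropy of the finitely supported conditional laws of $Y'$.

## 4. Halving without periodicity

By the Paley–Wiener–Schwartz theorem, a signal with compactly supported spectrum is the restriction to $\mathbb R$ of an entire function. This is all the structure that the one-bit bound needs.

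**Theorem 3.** *Theorem 1 remains true when $V_M$ is replaced by any $M$-dimensional complex vector space $V$ of entire functions, with the intensity observed on $\mathbb R$.*

The chain-rule step and the note above apply unchanged, with $F$ the coordinate vector in any basis of $V$. So it suffices to prove the following count.

**Lemma 4.** *Let $V$ be a complex vector space of entire functions of dimension at most $M$, where $M\ge1$. Let $S$ be a set of nonzero members of $V$, no two proportional, all with the same modulus on $\mathbb R$. Then $|S|\le2^{M-1}$.*

*Proof.* We use induction on $M$, the case $M=1$ being clear. It is enough to bound finite subsets, so assume that $S$ is finite and has two distinct members $f,g$.

For $h\in S$, the function $h(z)\overline{h(\bar z)}$ is entire and equals $|h|^2$ on $\mathbb R$. By the identity theorem it does not depend on $h$. Hence, on the dense set $U=\{z\in\mathbb C:g(z)f(\bar z)\ne0\}$,

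$$
\left|\frac{h(z)}{g(z)}\right|\cdot\left|\frac{h(\bar z)}{f(\bar z)}\right|=\left|\frac{f(z)}{g(z)}\right|\qquad\text{for all }h\in S. \tag{2}
$$

The right side takes arbitrarily small values on $U$. Otherwise $g/f$ would be bounded, its singularities would be removable, and Liouville's theorem would make it constant.

Choose $z_k\in U$ at which the right side is below $1/k^2$. For each $h$ and $k$, one of the two factors on the left of (2) is then below $1/k$. As $S$ is finite, we can pass to a subsequence along which, for each $h$, this is always the same factor. Thus $S$ is covered by the two linear subspaces

$$
W_1=\Big\{v\in V:\frac{v(z_k)}{g(z_k)}\to0\Big\},\qquad
W_2=\Big\{v\in V:\frac{v(\bar z_k)}{f(\bar z_k)}\to0\Big\}.
$$

Since $g\notin W_1$ and $f\notin W_2$, both have dimension at most $M-1$. By induction, $|S|\le2^{M-2}+2^{M-2}$. ∎

Theorem 3 covers the following models. In each, as in Theorem 1, the field that reaches the photodiode, noise included, must lie in $V$.

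1. **A block of $M$ sinc pulses.** This is the non-periodic model of [1, §V], treated there by an approximate periodic extension. Here no approximation is needed.

2. **Any $M$ linearly independent band-limited pulses.** Examples are raised-cosine pulses, dispersed pulses and prolate spheroidal functions.

3. **Any $M$ subcarriers, however they are spaced.** The loss is controlled by the number of occupied frequencies, regardless of the gaps between them. For the harmonics $0,1,L$, the degree bound allows $2^L$ fields of equal intensity, while Lemma 4 allows four.

## 5. Sharpness

The constant $M-1$ in (1) cannot be lowered, as the classical example shows. Take distinct $a_1,\dots,a_{M-1}\in(0,1)$. Form the $2^{M-1}$ products whose $j$-th factor is either $w-a_j$ or $1-a_jw$. They have the same modulus on the circle and different zero sets. Sending them with equal probabilities over a noiseless channel gives $I(X;Y')=M-1$ and $I(X;Y)=0$.

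The convention of [1] that the coherent receiver ignores a constant phase is also necessary for a bound valid for all joint laws. On a noiseless channel, that phase alone could carry arbitrarily many bits, none of them visible in the intensity.
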